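\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\N}{\mathcal N}
\newcommand{\D}{\mathcal D}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{dfni}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Lie brackets and $BV$ smoothing]{High frequency waves, Lie brackets and\\ the $BV$ smoothing effect in several space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a scalar conservation law with constant coefficients in $\R^d$, high frequency waves limit the smoothing effect to $1/d$ derivative. We show that variable coefficients can remove this barrier completely. To a smooth balance law we attach a determinant $\Delta$ of Lie brackets, which is the second derivative of the flux when $d=1$. Suppose that $\Delta\neq0$ and that the characteristic speeds at each point lie on a line. Then every bounded entropy solution is locally $BV$. This holds for $d\le3$, and in every dimension under a triangularity condition. For an arbitrary flux with $\Delta\ne0$, solutions that are $\eps$-close to a smooth one are uniformly $BV$ up to an exponentially small remainder. If $\Delta$ vanishes on an open set, the $BV$ smoothing fails. Fractional smoothing is governed in the same way by H\"ormander's condition.
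\end{abstract}
\maketitle

{\small
\noindent{\bf Key-words}: multidimensional balance laws, smoothing effect, bounded variation, geometric optics, Kalman condition.

\medskip
\noindent{\bf Mathematics Subject Classification}: 35L65, 35B65, 35H10.
}

\tableofcontents

\section{Introduction}

This paper is about the strongest smoothing effect that a scalar conservation law can have. In one space dimension, a uniformly convex flux turns bounded data into $BV$ functions (Lax \cite{Lax}, Oleinik \cite{O}), and shocks forbid anything better. In dimension $d\ge2$, Lions, Perthame and Tadmor \cite{LPT} found a fractional smoothing effect and conjectured its exponent. Junca \cite{Ju} proved that for smooth fluxes the conjectured exponent is at most $1/d$, and that high frequency waves prevent any better one. The $BV$ smoothing thus appears to be a one dimensional phenomenon.

These results concern constant coefficients. We prove that with variable coefficients the full Lax--Oleinik effect can occur in any dimension. The simplest example is the Burgers equation in a shear flow,
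\begin{equation}\label{shear}
\del_tu+\del_{x_1}(u^2/2)+x_1\del_{x_2}u=0 .
\end{equation}
Its flux is linear in the direction $x_2$, so it fails the nondegeneracy condition of \cite{LPT}. Yet its bounded entropy solutions are $BV$ in both variables. As in \cite{Ju}, the first task is to find the right definition of a nonlinear flux.

\subsection{The smoothing effect in $BV$}

Let $\Omega\subset\R_t\times\R^d_x$ be open, let $I$ be an open interval, and let $F,G$ be smooth on $\Omega\times I$. We study
\begin{equation}\label{eq}
\del_tu+\dv_x\big(F(t,x,u)\big)=G(t,x,u).
\end{equation}
The characteristics in the variables $(t,x,v)$ are the integral curves of
\[
Z=\del_t+a\cdot\nabla_x+g\,\del_v,\qquad a=\del_vF,\qquad g=G-\dv_xF .
\]
Every smooth pair $(a,g)$ comes from such an equation. A function $u$ with values in a compact interval $J\subset I$ is an entropy solution if $\chi=\mathbf 1_{v<u(t,x)}$ satisfies
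\begin{equation}\label{kin}
Z\chi=\del_vm
\end{equation}
for a Radon measure $m\ge0$ supported in $\Omega\times J$. This is equivalent to Kruzhkov's definition \cite{Kr,LPT,Dal}. We write $\mathcal S(J)$ for the set of these solutions.

\begin{dfni}{\bf[Kalman condition]}\label{defK}
Let $K_0=\del_v$ and $K_{j+1}=[Z,K_j]$. These fields have no $\del_t$ component, so they take values in $\R^{d+1}_{x,v}$. The {\rm Kalman condition of order $n$} holds at a point if $K_0,\dots,K_n$ span $\R^{d+1}$ there. We set
\[
\Delta=\det(K_0,\dots,K_d).
\]
\end{dfni}

The smallest possible order is $n=d$, and it means $\Delta\neq0$. For $d=1$ we have $\Delta=\pm\del_v^2F$, which gives Oleinik's condition.

\begin{dfni}{\bf[Collinear flux]}\label{defC}
The flux is {\rm collinear} if
\[
a(t,x,v)=b(t,x)+\phi(t,x,v)V(t,x),\qquad \del_v\phi\ne0,
\]
with $b,V,\phi$ smooth and $\phi$ scalar. We then set
\begin{equation}\label{Vj}
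Y=\del_t+b\cdot\nabla_x,\qquad V_0=V,\qquad V_{j+1}=[Y,V_j].
\end{equation}
It is {\rm triangular of order $n$} if, for all $j\le n-2$, $[V,V_j]$ is a combination of $V_0,\dots,V_j$ with smooth coefficients.
\end{dfni}

The main example is $F=u\,b(t,x)+f(u)V(t,x)$ with $f''\ne0$, the usual form of sedimentation and crowd models. Triangularity is automatic when $n\le2$. It also holds when $V$ is independent of $x$ and $b$ is affine in $x$.

\begin{thm}{\bf[Lax--Oleinik theorem in several dimensions]}\label{T1}
Let the flux be collinear, and let the Kalman condition of order $n$ hold on $\Omega\times I$. Assume that either $n=d\le3$ or the flux is triangular of order $n$. Then, for every compact interval $J\subset I$, the set $\mathcal S(J)$ is bounded in $BV_{loc}(\Omega)$.
\end{thm}

No smallness is required, and nothing is assumed on initial or boundary data. For an arbitrary flux we obtain the following result at small amplitude.

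\begin{thm}{\bf[Arbitrary flux]}\label{T2}
Let $\underline u$ be a smooth solution of \eqref{eq}, and let the Kalman condition of order $n\ge2$ hold on its graph. For each open set $\omega\Subset\Omega$ there are $C,c,\eps_0>0$ with the following property. Every entropy solution with $\|u-\underline u\|_{L^\infty(\Omega)}\le\eps\le\eps_0$ can be written $u=u^\sharp+u^\flat$, where
\[
\|u^\sharp\|_{BV(\omega)}\le C,\qquad \|u^\flat\|_{L^1(\omega)}\le C\exp\big(-c\,\eps^{-1/(n-1)}\big).
\]
\end{thm}

So no wave of amplitude $\eps$ and wavelength $\eps^\gamma$, $\gamma>1$, can propagate, whatever its phases and profile. Theorem \ref{T2} applies to every flux $F(u)$ that is nonlinear in the sense of \cite{Ju}, once a nonvanishing source $G(u)$ is added. The determinant $\Delta$ cannot be dispensed with.

\begin{thm}{\bf[Necessity]}\label{T3}
Suppose that $\Delta\equiv0$ on a nonempty open set $\mathcal O\subset\Omega\times I$. Then on some cylinder $(t_0,t_1)\times B$ there is a continuous entropy solution, with graph in $\mathcal O$, such that $u(t,\cdot)\notin BV_{loc}(B)$ for every $t$.
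\end{thm}

Finally we determine when there is any smoothing at all. We call \emph{bracket} the field $\del_v$ or any iterated Lie bracket of $\del_v$ and $Z$; the field $Z$ itself is excluded. The \emph{weight} of a bracket counts each $\del_v$ once and each $Z$ twice.

\begin{thm}{\bf[Fractional smoothing]}\label{T4}
(i) Suppose that the brackets of weight at most $r$ span $\R^{d+1}$ on $\Omega\times I$. Then for $\omega\Subset\Omega$, $u\in\mathcal S(J)$ and small $h\in\R^d$,
\[
\int_\omega|u(t,x+h)-u(t,x)|\,dx\,dt\le C|h|^{1/r},
\]
with $C$ independent of $u$ and $h$.

(ii) Suppose that on a nonempty open set the brackets span $\R^{d+1}$ at no point. Then there is a bounded family of smooth local solutions, with graphs in that set, which is not relatively compact in $L^1_{loc}$.
\end{thm}

Two limits should be stated. For fluxes that are not collinear we do not remove the remainder in Theorem \ref{T2}. For constant coefficients without source, $\Delta\equiv0$ when $d\ge2$, and we add nothing to the lower bound conjectured in \cite{LPT}.

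\subsection{Other approaches for the smoothing effect}

For constant coefficients and $d\geq 2$, the absence of $BV$ smoothing is proved in \cite{Ju,CJ,GJ}. Hoff's multidimensional Oleinik inequality \cite{Hoff} controls one direction only. Averaging lemmas give fractional exponents \cite{LPT,TT}, also with a force \cite{BJ,GL} or with a heterogeneous flux \cite{EKM}. They require the map $v\mapsto a(t,x,v)$ to be nondegenerate, which a collinear flux never is when $d\ge2$. We know of no earlier $BV$ smoothing result for a smooth flux in dimension $d\ge2$.

Cheverry, Harb and Junca \cite{CHJ} recently studied supercritical geometric optics near a nonconstant state, partly as a way to approach variable fluxes. They found that Lie brackets of the fields $a^{(k)}(\underline u)\cdot\nabla_x$ obstruct WKB expansions. Our brackets are taken along the characteristics instead, and our estimates hold for arbitrary entropy solutions.

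The method has several ancestors. Deducing regularity from a symmetry and the $L^1$ contraction is the idea of B\'enilan and Crandall \cite{BC}. We replace the symmetry by a transformation that is steered in time, as in the coupling proofs of gradient bounds for degenerate diffusions \cite{GW}. The powers of time in our norms are those of hypocoercivity \cite{Vi}. Theorem \ref{T4} follows the hypoelliptic approach to kinetic equations \cite{Bou} and rests on estimates of Kusuoka \cite{Ku}.

\medskip
Section \ref{s2} builds the high frequency waves of Theorem \ref{T3}. Section \ref{s3} compares Definition \ref{defK} with the classical conditions and proves Theorem \ref{T4}. Section \ref{s4} contains the $BV$ estimates. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{s5}.

\section{High frequency waves with small amplitude}\label{s2}

Let $\underline u$ be a smooth solution. Replacing $v$ by $v-\underline u(t,x)$ changes neither $\del_v$ nor the form of $Z$ and of \eqref{kin}. We may therefore assume
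\begin{equation}\label{zero}
\underline u=0,\qquad g(t,x,0)=0 .
\end{equation}
In this situation we put $b=a(\cdot,0)$ and $V=\del_va(\cdot,0)$, and we define $Y$ and $V_j$ by \eqref{Vj}.

\begin{lem}\label{Lgraph}
On $\{v=0\}$, the fields $K_0,\dots,K_{j+1}$ span the same space as $\del_v,V_0,\dots,V_j$, and $\Delta=\pm\det(V_0,\dots,V_{d-1})$.
\end{lem}

\begin{proof}
The field $Z$ is tangent to $\{v=0\}$. So the restriction of $[Z,K]$ to this set depends only on the restriction $U\cdot\nabla_x+\beta\del_v$ of $K$. It equals $[Y,U]-\beta V$ modulo $\del_v$. By induction, $K_{j+1}=-V_j$ modulo $\del_v,V_0,\dots,V_{j-1}$.
\end{proof}

The phase $\varphi$ of a supercritical wave must satisfy the eikonal equation $Y\varphi=0$ and the compatibility condition $V\cdot\nabla\varphi=0$ of \cite{Ju,CHJ}. These give $V_j\cdot\nabla\varphi=0$ for all $j$, so the Kalman condition leaves no admissible phase. When $\Delta\equiv0$ there is an admissible wave vector at each point, although it need not be a gradient. We therefore use small wave packets.

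\begin{proof}[Proof of Theorem \ref{T3}]
Take a smooth local solution with graph in $\mathcal O$ and assume \eqref{zero}. By Lemma \ref{Lgraph}, $V_0,\dots,V_{d-1}$ are everywhere dependent. Let $k\le d-1$ be the largest integer such that $V_0,\dots,V_{k-1}$ are independent at some point. Take this point as the origin. Near it, $V_k$ is a smooth combination of $V_0,\dots,V_{k-1}$. We cut off $a$ and $g$ outside this neighborhood, and work for $0\le t\le T$ and $x$ in a ball $B_0$, both small.

\emph{Step 1: the wave vector.} Let $(X,U)(t,x,v)$ be the flow of $Z$ from time $0$, and let $\Phi_t=X(t,\cdot,0)$. The fields $\widehat V_j=(D\Phi_t)^{-1}V_j(t,\Phi_t)$ satisfy $\del_t\widehat V_j=\widehat V_{j+1}$. Hence $\widehat V_0$ solves a linear differential equation of order $k$ in $t$ with scalar coefficients. It stays in the span of $V_0(0,x),\dots,V_{k-1}(0,x)$. Let $\xi(x)$ be a smooth unit vector orthogonal to this span, and set $\beta=(D_xX)^{-1}\del_vX$. Linearizing the flow at $v=0$ gives $\del_t\beta=\del_vU\,\widehat V_0$ there. Therefore
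\begin{equation}\label{orth}
\xi(x)\cdot\beta(t,x,0)=0 .
\end{equation}

\emph{Step 2: the packets.} Divide a cube $Q\subset B_0$ into cubes of side $\rho$ with centers $x_i$. Fix $\kappa\in C_c^\infty((-\frac12,\frac12)^d)$, $\kappa\not\equiv0$, and set
\[
u_0(x)=\rho^2\sum_i\kappa\Big(\frac{x-x_i}\rho\Big)\sin\frac{\xi(x_i)\cdot x}{\rho^{5/2}} .
\]
In the $i$-th cube, $\nabla u_0=\rho^{-1/2}\kappa\cos(\cdot)\,\xi(x_i)+O(\rho)$. By \eqref{orth},
\[
p:=\beta(t,x,u_0(x))\cdot\nabla u_0(x)=O(\rho^{1/2}).
\]
The map $\Gamma_t(x)=X(t,x,u_0(x))$ has differential $D_xX\,(\mathrm{Id}+\beta\otimes\nabla u_0)$ and Jacobian $(1+p)\det D_xX$. For small $\rho$ it is a proper local diffeomorphism of $\R^d$, hence a diffeomorphism. So $u(t,\Gamma_t(x))=U(t,x,u_0(x))$ defines a smooth solution on $[0,T]$. It is $O(\rho^2)$ and is supported in the interior of $\Phi_t(Q)$. Since $D_xU=O(\rho^2)$, differentiation gives
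\[
\nabla u(t,\Gamma_t)\,D_xX=\frac{\del_vU}{1+p}\,\nabla u_0+O(\rho^{3/2}).
\]
As $\del_vU\ge c>0$, we obtain $\int|\nabla u(t)|\,dx\ge c|Q|\rho^{-1/2}$ for small $\rho$ and all $t\in[0,T]$.

\emph{Step 3: summation.} Take infinitely many disjoint cubes $Q_l$ in a much smaller ball. Choose $\rho_l\to0$ with $c|Q_l|\rho_l^{-1/2}\ge1$. The corresponding solutions have disjoint supports and $0$ is a solution, so their finite sums are smooth solutions. The series converges uniformly. Its sum is a continuous entropy solution with infinite variation at every time.
\end{proof}

\section{Characterization of nonlinear flux}\label{s3}

\subsection{Comparison with other definitions}

In \cite{Ju}, a flux $F(u)$ is called nonlinear if some derivatives $a'(v),\dots,a^{(n)}(v)$ span $\R^d$. The least $n$ valid for all states is denoted by $d_F$, and the conjectured exponent is $1/d_F$.

\begin{proposition}{\bf[Constant coefficients]}\label{Pconst}
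Let $F=F(u)$ and $G=G(u)$. Then
\[
\Delta=\pm G^{d(d-1)/2}\det(a',\dots,a^{(d)}).
\]
Where $G\ne0$, the Kalman condition of order $n$ holds if and only if $a',\dots,a^{(n)}$ span $\R^d$.
\end{proposition}

\begin{proof}
Modulo $\del_v$, we have $[Z,\alpha(v)\cdot\nabla_x+\beta(v)\del_v]=(G\alpha'-\beta a')\cdot\nabla_x$. Hence $K_j=-G^{j-1}a^{(j)}$ modulo $\del_v,a',\dots,a^{(j-1)}$.
\end{proof}

\begin{proposition}{\bf[Collinear flux]}\label{Pcol}
For a collinear flux that is triangular of order $n$, the Kalman condition of order $n$ holds if and only if $V_0,\dots,V_{n-1}$ span $\R^d$. For any collinear flux,
\[
\Delta=\begin{cases}\pm(\del_v\phi)^2\det(V_0,V_1)&\text{if }d=2,\\
\pm(\del_v\phi)^3\det\big(V_0,V_1,V_2+\phi[V,V_1]\big)&\text{if }d=3.\end{cases}
\]
\end{proposition}

\begin{proof}
We have $[Z,\del_v]=-\del_v\phi\,V_0$ modulo $\del_v$, and $[Z,V_j]=V_{j+1}+\phi[V,V_j]$ modulo $\del_v,V_0$. The formulas for $\Delta$ follow. In the triangular case, induction gives $K_{j+1}=-\del_v\phi\,V_j$ modulo $\del_v,V_0,\dots,V_{j-1}$ for $j\le n-1$.
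\end{proof}

\subsection{H\"ormander's condition}

We use the following result of Kusuoka \cite[Theorem 2]{Ku}. Let $A_0,\dots,A_k$ be $C_b^\infty$ vector fields on $\R^N$. Give weight $2$ to $A_0$ and weight $1$ to the others. Consider all their iterated brackets, including $A_1,\dots,A_k$ but not $A_0$, and assume that finitely many of them generate the rest over $C_b^\infty$. Let $P_s$ be the semigroup generated by $\mathcal L=A_0+\frac12\sum_{i\ge1}A_i^2$. If each of $B,B'$ is such a bracket or the identity, and their weights add up to $w$, then
\begin{equation}\label{Kus}
\|BP_sB'f\|_{L^1}\le Cs^{-w/2}\|f\|_{L^1},\qquad0<s\le1 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T4}]
(i) Choose $\kappa\in C_c^\infty(\Omega\times I)$ equal to $1$ near $\overline\omega\times J$, and set $f=\kappa\chi$. Choose $\kappa_1\in C_c^\infty(\Omega\times I)$ equal to $1$ near the support of $\kappa$. Cut off $a$ and $g$ outside a neighborhood of the support of $\kappa_1$. On $\R^{d+2}_{t,x,v}$ take
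\[
A_0=-Z,\qquad A_1=\sqrt2\,\del_v,\qquad A_{1+i}=(1-\kappa_1)\del_{x_i}.
\]
All their brackets lie in $\R^{d+1}_{x,v}$, and those of weight at most $r$ span this space uniformly. So \eqref{Kus} applies, and each $\del_{x_i}$ is a $C_b^\infty$ combination of these brackets. Note that $r\ge3$.

Testing \eqref{kin} against $v$ bounds $m$ locally, in terms of $J$ and the coefficients only. Moreover $\del_v\chi=-\delta_{v=u}$. Hence
\[
\mathcal Lf=\del_v^2f-Zf=\del_v\mu_1+\mu_0,
\]
where $\mu_0,\mu_1$ are measures with mass bounded independently of $u$. The semigroup acts on compactly supported distributions by duality, and \eqref{Kus} extends to measures. We write
\[
f=P_1f-\int_0^1P_s(\del_v\mu_1+\mu_0)\,ds .
\]
The increment of the integrand under $x\mapsto x+h$ is bounded in $L^1$ by $C\min(s^{-1/2},|h|s^{-(r+1)/2})$. That of $P_1f$ is bounded by $C|h|$. Splitting the integral at $s=|h|^{2/r}$, we find that the increment of $f$ is at most $C|h|^{1/r}$ in $L^1$. Integration in $v$ gives the claim.

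(ii) Work near a point of the open set where the rank of the brackets is maximal. Together with $Z$ they span an involutive distribution of rank at most $d+1$ in $\R^{d+2}$. The Frobenius theorem gives a function $\varphi(t,x)$ with $\nabla_x\varphi\ne0$ and $\del_t\varphi+a\cdot\nabla_x\varphi=0$ for all nearby $v$. Let $u(t,x;\lambda)$ be the smooth local solution with constant datum $v_0+\lambda$. For small fixed $\delta$, the functions $u(t,x;\delta\sin(\varphi/\eps))$ are smooth solutions. Since $\del_\lambda u>0$, they have no strong limit point as $\eps\to0$.
\end{proof}

For constant coefficients one can take $r=d_F+2$, and (i) gives the exponent of Tadmor and Tao \cite{TT}. The Kalman condition of order $n$ allows $r=2n+1$.

\section{$BV$ estimates}\label{s4}

The mechanism is easy to see for $\del_tu+V(t)\cdot\nabla_x(u^2/2)=0$, which is \eqref{shear} in sheared coordinates when $V=(1,-t)$. If $h'=\zeta(t)V$, then $u(t,x+h(t))-\zeta(t)$ solves the same equation with the source $-\zeta'(t)$. When $V$ turns, a small control $\zeta$ steers $h$ from $0$ to any small vector. The $L^1$ contraction then bounds the increments of $u$ by the cost $\int|\zeta'|$. In general no exact transformation exists, and the errors must be absorbed.

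\subsection{Localization}

Fix a point of $\Omega$ and a compact interval $J'\subset I$ containing $J$ in its interior. For small $R$, we cut off $a$ and $g$ without changing them for $v\in J'$ and $(t,x)$ within distance $4R$ of the point. Let $L=\sup|a|$. Take $T\le\min(1,R)$ with $LT\le R/2$ and $T\sup|g|\le\operatorname{dist}(J,\R\setminus J')$. Translate the coordinates so that the point is $(7T/8,0)$. The constants in this section do not depend on $T$.

We use the following classical facts \cite{Kr,CMR}. A bounded datum at time $t_*\ge0$ gives a unique entropy solution in $C([t_*,T];L^1_{loc})$. Data with values in $J$ give solutions with values in $J'$. Under \eqref{zero}, $\|u(t)\|_\infty\le C\|u(t_*)\|_\infty$. Finally,
\begin{equation}\label{TVprop}
|Du(t)|(\R^d)\le C\big(1+|Du(t_*)|(\R^d)\big).
\end{equation}

We fix the weight $\psi(t,x)=\psi_0(|x|+Lt)$, where $\psi_0$ is smooth and nonincreasing, equal to $1$ on $[0,3R/2]$ and to $0$ on $[2R,\infty)$. Then $\psi=1$ on $[0,T]\times B_R$ and $\del_t\psi+L|\nabla\psi|\le0$. Testing \eqref{kin} against $v\psi$ gives
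\begin{equation}\label{mbound}
\int\psi\,dm\le C .
\end{equation}

\begin{lem}{\bf[Stability]}\label{Lstab}
Let $u,\tilde u\in C([t_0,t_1];L^1_{loc})$ be bounded. Suppose that $Z\chi=\del_vm$ and $Z\tilde\chi=\del_v\tilde m+e$, where $m,\tilde m\ge0$ and $e$ are Radon measures with bounded support in $v$. Then
\[
\int\psi|u-\tilde u|(t_1)\,dx\le C\int\psi|u-\tilde u|(t_0)\,dx+C\int_{t_0\le t\le t_1}\psi\,d|e| .
\]
\end{lem}

\begin{proof}
Test the equation for $\tilde\chi$ against smooth nondecreasing approximations of $\sgn(v-k)$. This gives Kruzhkov's inequality for $\tilde u$, with the $(t,x)$ marginal $\bar e$ of $|e|$ added to the right side. The added term does not depend on $k$. So the doubling of variables \cite{Kr,BP} carries it through unchanged:
\[
\del_t|u-\tilde u|+\dv_x\big[\sgn(u-\tilde u)(F(u)-F(\tilde u))\big]\le|G(u)-G(\tilde u)|+\bar e .
\]
Multiply by $\psi$ and apply Gronwall's lemma.
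\end{proof}

The same local uniqueness argument applies to $u\in\mathcal S(J)$ and any Lebesgue point $t_*$ of $t\mapsto u(t)\in L^1(B_{3R})$. On $\{\psi>0,\ t>t_*\}$, $u$ coincides with the solution of any Cauchy problem whose datum equals $u(t_*)$ on $B_{2R}$.

\subsection{Steering a solution to its translates}

\begin{lem}{\bf[Commutator estimate]}\label{Lkey}
Let $u$ be the entropy solution with a bounded datum of finite total variation. Let
\[
W=\xi(t,x)\cdot\nabla_x+\zeta(t,x,v)\del_v
\]
have $C_b^\infty$ coefficients. Assume $W=0$ at time $t_0$ and $\zeta=0$ at time $t_1>t_0$. Then
\[
\int\psi(t_1)\,d|\xi(t_1)\cdot Du(t_1)|\le C\int_{t_0\le t\le t_1}\psi\,\Big(d\big|[Z,W]\chi\big|+|\del_v^2\zeta|\,dm\Big).
\]
\end{lem}

\begin{proof}
Since $\xi$ does not depend on $v$, the flow of $W$ has the form
\[
\Psi_\delta(t,x,v)=\big(t,x_\delta(t,x),v_\delta(t,x,v)\big),\qquad\del_vv_\delta>0 .
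\]
Hence $\chi\circ\Psi_\delta=\mathbf 1_{v<u_\delta}$ for a function $u_\delta$. It satisfies $u_\delta(t_0)=u(t_0)$ and $u_\delta(t_1,x)=u(t_1,x_\delta(t_1,x))$.

The push-forward of $Z$ by $\Psi_\delta$ is $Z_\delta=Z+\delta[Z,W]+O(\delta^2)$, and $Z_\delta-Z$ has no $\del_t$ component. Put $\lambda_\delta=1/\del_vv_\delta$, so that $\del_v\lambda_\delta=-\delta\,\del_v^2\zeta+O(\delta^2)$. Because $x_\delta$ is independent of $v$, we have $(\del_vm)\circ\Psi_\delta=\lambda_\delta\,\del_v(m\circ\Psi_\delta)$. Therefore
\begin{gather*}
Z(\chi\circ\Psi_\delta)=(Z_\delta\chi)\circ\Psi_\delta=\del_v\big(\lambda_\delta\,m\circ\Psi_\delta\big)+e_\delta,\\
e_\delta=\big((Z_\delta-Z)\chi\big)\circ\Psi_\delta-\del_v\lambda_\delta\;m\circ\Psi_\delta .
\end{gather*}
The measure $\lambda_\delta\,m\circ\Psi_\delta$ is nonnegative. By \eqref{TVprop}, $D_x\chi$ is a finite measure, so $e_\delta$ is a measure. Apply Lemma \ref{Lstab} to $u$ and $u_\delta$, divide by $\delta$ and let $\delta\downarrow0$. The upper limit of the right side is at most the bound in the statement. On the left, $(u_\delta-u)(t_1)/\delta\to\xi\cdot Du(t_1)$ in distributions, and the weighted mass is lower semicontinuous.
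\end{proof}

We apply this lemma to such solutions $u$ in two situations.
\begin{itemize}
\item[(C)] The flux is collinear and triangular of order $n$, and $u$ takes values in $J'$. We set $\eps=0$.
\item[(S)] The flux is arbitrary, \eqref{zero} holds, and $|u|\le\eps$. The fields $V_j$ are those of Section \ref{s2}, and we set $\phi=v$.
\end{itemize}
In both cases we assume that $V_0,\dots,V_{n-1}$ span $\R^d$ on $[0,T]\times\overline{B}_{3R}$. For $0<\tau\le1$ define
\[
N_j(t)=\int\psi(t)\,d|V_j\cdot Du(t)|,\qquad\N_\tau(t)=\sum_{j=0}^{n-1}\tau^{j+1}N_j(t).
\]

\begin{proposition}{\bf[Absorption]}\label{Pabs}
In cases {\rm(C)} and {\rm(S)}, if $t_*\le t-\tau<t\le T$, then
\begin{equation}\label{rec}
\N_\tau(t)\le C+C\big(\tau+\eps\tau^{1-n}\big)\sup_{t-\tau\le s\le t}\N_\tau(s).
\end{equation}
The constant does not depend on the variation of $u$.
\end{proposition}

\begin{proof}
Fix $k\le n-1$ and put $t_0=t-\tau$. Choose a smooth function $\gamma$, vanishing near $0$, such that
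\[
(-1)^{n-1-j}\gamma^{(n-1-j)}(1)=\delta_{jk}\quad(0\le j\le n-1),\qquad\gamma^{(n)}(1)=0 .
\]
Set $c_j(s)=(-1)^{n-1-j}\tau^{j-k}\gamma^{(n-1-j)}\big((s-t_0)/\tau\big)$. Then $c_j'=-c_{j-1}$ for $j\ge1$, and
\[
|c_j|\le C\tau^{j-k},\qquad|c_0'|\le C\tau^{-k-1},\qquad|c_0''|\le C\tau^{-k-2}.
\]
We use Lemma \ref{Lkey} on $[t_0,t]$ with
\[
\xi=\sum_{j=0}^{n-1}c_jV_j,\qquad\zeta=\frac{c_0'}{\del_v\phi}.
\]
We cut off $\xi$ and $\zeta$ in $x$ outside $\overline B_{2R}$, and $\zeta$ in $v$ outside the range of $u$. At the final time $\xi=V_k$ and $\zeta=0$, so the left side of the lemma is $N_k(t)$.

Write $[Z,W]=E\cdot\nabla_x+\sigma\del_v$. Then
\[
\sigma=Z\zeta-Wg,\qquad E=[Y,\xi]+[a-b,\xi]-\zeta\,\del_va,
\]
where the second bracket is taken at fixed $v$. We have $|\sigma|\le C\tau^{-k-2}$ and $|\del_v^2\zeta|\le C\tau^{-k-1}$. By $\del_v\chi=-\delta_{v=u}$ and \eqref{mbound}, these two terms contribute at most $C\tau^{-k-1}$.

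The relations $c_j'=-c_{j-1}$ make the first bracket telescope:
\[
[Y,\xi]=c_0'V_0+c_{n-1}V_n .
\]
In case (C), $\zeta\del_va=c_0'V_0$ exactly, so
\[
E=c_{n-1}V_n+\sum_{j=0}^{n-1}c_j\Big(\phi[V,V_j]-(V_j\cdot\nabla_x\phi)V_0\Big).
\]
Triangularity for $j\le n-2$, and the spanning assumption for $j=n-1$, give $E=\sum_jc_j\sum_{i\le j}r_{ij}V_i$ with bounded $r_{ij}$. Thus $E=\sum_iE_iV_i$ with $|E_i|\le C\tau^{i-k}$.

In case (S), for $|v|\le\eps$, the field $a-b$ and its $x$-derivatives are $O(\eps)$, and $\del_va=V_0+O(\eps)$. So $E=c_{n-1}V_n+O(\eps\tau^{-k-1})$. In both cases we obtain
\[
E=\sum_{i=0}^{n-1}E_iV_i,\qquad|E_i|\le C\tau^{i-k}\big(1+\eps\tau^{-n}\big).
\]
The coarea formula gives $\int|V_i\cdot D_x\chi|\,dv=|V_i\cdot Du|$. Hence
\[
N_k(t)\le C\tau^{-k-1}+C\big(1+\eps\tau^{-n}\big)\int_{t_0}^t\sum_i\tau^{i-k}N_i(s)\,ds .
\]
Multiply by $\tau^{k+1}$ and sum over $k$.
\end{proof}

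\section{The maximal smoothing effect}\label{s5}

\subsection{Collinear fluxes}

\begin{proof}[Proof of Theorem \ref{T1}]
\emph{Step 1: the triangular case.} This includes $n=d\le2$. By Proposition \ref{Pcol} we are in case (C). First let $u$ come from a smooth datum at time $t_*$, with values in $J$ and constant outside a ball. By \eqref{TVprop},
\[
M=\sup_{t_*<t\le T}\N_{t-t_*}(t)
\]
is finite. Apply \eqref{rec} with $\tau=(t-t_*)/2$. For $s\in[t-\tau,t]$ we have $\tau\le s-t_*$, so $\N_\tau(s)\le M$. Also $\N_{2\tau}\le2^n\N_\tau$. Therefore $M\le2^nC(1+TM)$. Fix $T$ with $2^nCT\le\frac12$. Then $M\le2^{n+1}C$, which gives
\begin{equation}\label{rate}
|V_j\cdot Du(t)|(B_R)\le\frac{C}{(t-t_*)^{j+1}},\qquad0\le j\le n-1,\quad t_*<t\le T .
\end{equation}
The constant does not depend on the datum. By Lemma \ref{Lstab} and lower semicontinuity, \eqref{rate} holds for all data with values in $J$.

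For $u\in\mathcal S(J)$, take a Lebesgue time $t_*<T/2$. Since the $V_j$ span $\R^d$, \eqref{rate} bounds $D_xu$ near the chosen point. Equation \eqref{eq} then bounds $\del_tu$.

\emph{Step 2: the case $n=d=3$.} We reduce to Step 1 by changing the time variable. By Proposition \ref{Pcol}, the spaces
\[
\D=\operatorname{span}(Y,V_0),\qquad\D^1=\operatorname{span}(Y,V_0,V_1)
\]
have dimensions $2$ and $3$ in $\R^4_{t,x}$. Let $\varpi=\det(Y,V_0,V_1,\cdot)$, whose kernel is $\D^1$. For a section $A$ of $\D$, put $\ell(A)=\varpi([A,V_1])$. This is a linear form on $\D$. Since $[\D,\D]\subset\D^1$,
\begin{equation}\label{ell}
\varpi([A,A'])=\beta\,\ell(A)\qquad\text{if }A'=\beta V_1\text{ modulo }\D .
\end{equation}
The hypothesis $\Delta\ne0$ says that $\ell(Y+\phi V)\ne0$ for all $v\in I$.

Locally, let $V^*$ be a nonvanishing field spanning $\ker\ell$. (This is the characteristic line of the Engel distribution $\D$.) For a fixed $v_0\in I$, the field $Y+\phi(\cdot,v_0)V$ is independent of $V^*$. By straightening $V^*$, we find a function $t^*$ and a positive multiple $Y^*$ of that field such that
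\[
V^*t^*=0,\qquad Y^*t^*=1 .
\]
Then $Y+\phi V=\lambda(Y^*+\phi^*V^*)$. The factor $\lambda=\ell(Y+\phi V)/\ell(Y^*)$ never vanishes, so it is positive. Taking the exterior product of $Y+\phi V$ with its $v$-derivative shows that $\del_v\phi^*\ne0$.

Complete $t^*$ to coordinates $(t^*,x^*)$, and put $v^*=\int_{v_0}^v\lambda\,dv$. Then $\del_v=\lambda\del_{v^*}$, and \eqref{kin} becomes $Z^*\chi=\del_{v^*}m$ with
\[
Z^*=\lambda^{-1}Z=Y^*+\phi^*V^*+g^*\del_{v^*} .
\]
This is the kinetic formulation of an equation with a collinear flux. On a small enough neighborhood, the new unknown takes values in a fixed compact subinterval of an interval on which the new coefficients are defined.

It remains to check the hypotheses of Step 1. The field $V_1^*=[Y^*,V^*]$ equals $\beta V_1$ modulo $\D$, with $\beta\ne0$. By \eqref{ell}, $V_2^*=[Y^*,V_1^*]$ is not in $\D^1$, whereas $[V^*,V_1^*]$ is. All these fields annihilate $t^*$. So $V_0^*,V_1^*,V_2^*$ span $\R^3_{x^*}$, and $[V^*,V_1^*]\in\operatorname{span}(V_0^*,V_1^*)$. Step 1 applies. Local $BV$ bounds are preserved by smooth changes of the coordinates and of the unknown.
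\end{proof}

\subsection{Cancellation of high frequencies for an arbitrary flux}

\begin{proposition}\label{Pcancel}
In case {\rm(S)} with $n\ge2$, there are $C,c,\eps_0>0$, depending on $T$, such that for $\eps\le\eps_0$, $t_*\le T/4$ and $3T/4\le t\le T$,
\[
|Du(t)|(B_R)\le C+C\theta\,|Du(t_*)|(\R^d),\qquad\theta=\exp\big(-c\,\eps^{-1/(n-1)}\big).
\]
\end{proposition}

\begin{proof}
Put $\tau_\eps=(\Lambda\eps)^{1/(n-1)}$. Choose $\tau_0\le T/8$ small and $\Lambda$ large, so that the factor $C(\tau+\eps\tau^{1-n})$ in \eqref{rec} is at most $2^{-n-1}$ for $\tau_\eps\le\tau\le\tau_0$. Take $\eps_0$ so small that $\tau_\eps\le\tau_0$. Let $S(\tau,s)=\sup_{[s,T]}\N_\tau$. For these values of $\tau$,
\begin{equation}\label{iter}
S(\tau,s+\tau)\le C+2^{-n-1}S(\tau,s).
\end{equation}
Apply \eqref{iter} $\lfloor T/(4\tau_\eps)\rfloor$ times with $\tau=\tau_\eps$, starting from $s=T/4$. With \eqref{TVprop}, this gives
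\[
S(\tau_\eps,T/2)\le C+C\theta\,|Du(t_*)|(\R^d).
\]
Since $\N_{2\tau}\le2^n\N_\tau$, \eqref{iter} also gives $S(2\tau,s+2\tau)\le C+\frac12S(\tau,s)$ when $2\tau\le\tau_0$. We double $\tau$ until it lies in $(\tau_0/2,\tau_0]$. This takes a total time of at most $2\tau_0\le T/4$, and preserves the bound up to an additive constant. For the final value of $\tau$, $\N_\tau(t)$ controls $|Du(t)|(B_R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By a partition of unity it suffices to work near one point. Assume \eqref{zero}. By Lemma \ref{Lgraph}, $V_0,\dots,V_{n-1}$ span $\R^d$. The Kalman condition is open, so Theorem \ref{T4}(i) applies near $v=0$ with $r=2n+1$. Its constant is independent of $\eps\le\eps_0$.

Let $\theta$ be as in Proposition \ref{Pcancel}. Cut off $u(t,\cdot)$ between $B_{2R}$ and $B_{3R}$, mollify it at scale $\theta$, and call the result $w(t)$. By Theorem \ref{T4}(i) and averaging in $t$, there is a Lebesgue time $t_*\in(0,T/4)$ with
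\[
\|w(t_*)-u(t_*)\|_{L^1(B_{2R})}\le C\theta^{1/r}.
\]
Moreover $\|w(t_*)\|_\infty\le\eps$ and $|Dw(t_*)|(\R^d)\le C/\theta$.

Let $u^\sharp$ be the entropy solution with datum $w(t_*)$. It satisfies $|u^\sharp|\le C\eps$. After adjusting $c$ and $\eps_0$ for this factor $C$, Proposition \ref{Pcancel} gives $|Du^\sharp(t)|(B_R)\le C$ for $3T/4\le t\le T$. The equation bounds $\del_tu^\sharp$ there. By Lemma \ref{Lstab}, $\|u(t)-u^\sharp(t)\|_{L^1(B_R)}\le C\theta^{1/r}$ for almost every such $t$, which is the required bound on $u^\flat$.
\end{proof}

\subsection{Remarks}

\begin{remark}{\it The rates are optimal.}
Consider
\[
\del_tu+\del_{x_1}(u^2/2)+\sum_{j=2}^dx_{j-1}\del_{x_j}u=0 .
\]
Here $V_{j-1}=\pm\del_{x_j}$, and \eqref{rate} reads $|\del_{x_j}u(t)|(B_R)\le Ct^{-j}$ for small $t$. Take a smooth periodic datum depending on all the variables. For a short time the solution is smooth, and periodic with respect to a sheared lattice. The functions $u(\lambda t,\lambda x_1,\dots,\lambda^dx_d)$ are also solutions. Letting $\lambda\to\infty$ shows that none of the exponents $j$ can be lowered.
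\end{remark}

\begin{remark}{\it Sedimentation in a flow.}
For $\del_tu+\dv(ub+f(u)e_2)=0$ in the plane, with $f''\neq0$, we have $\Delta=\pm(f'')^2\del_{x_2}b_1$. Bounded entropy solutions are therefore $BV$ wherever the flow has vertical shear. On any open set without vertical shear, Theorem \ref{T3} gives a solution that is not $BV$.
\end{remark}

\begin{remark}{\it Consequences of the $BV$ bound.}
Under the assumptions of Theorem \ref{T1}, solutions belong to $W^{s,p}_{loc}$ whenever $sp<1$. By the $BV$ chain rule, their entropy dissipation is concentrated on a rectifiable jump set.
\end{remark}

\begin{remark}{\it What remains open.}
Lemma \ref{Lkey} needs a displacement $\xi$ that is independent of $v$. This is the only reason for the collinearity assumption, and it is the origin of the term $\eps\tau^{1-n}$ in \eqref{rec}. We do not know whether the Kalman condition alone implies $BV$ smoothing. The first test case is $\del_tu+\del_{x_1}(u^2/2)+\del_{x_2}(u^3/3)=1$.
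\end{remark}

\end{document}
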